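\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bfd}{\mathbf{d}}
\newcommand{\bfB}{\mathbf{B}}
\newcommand{\bfHH}{\boldsymbol{\mathcal{H}}}
\newcommand{\bfDelta}{\boldsymbol{\Delta}}
\newcommand{\bfPi}{\boldsymbol{\Pi}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\Ldis}{L_{\mathrm{dis}}}
\newcommand{\cinf}{C^\infty}
\newcommand{\cinfc}{C^\infty_c}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Ad}{Ad}
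\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Lefschetz distribution by averaging]{The Lefschetz distribution of a Lie foliation by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\FF$ be a Lie $G$-foliation of a closed manifold. \'Alvarez L\'opez and Kordyukov defined its Lefschetz distribution on $G$, and described it by a Gauss-Bonnet theorem and a Lefschetz trace formula. We give short proofs of these results, without heat kernels, von Neumann algebras or index theorems for foliations. Averaging pull-backs both across and along the leaves produces a smoothing cochain map. Its supertrace equals the Lefschetz distribution by a Hopf trace formula, and equals an integral over fixed points by a change of variables. The trace formula is obtained under a weaker, generic hypothesis, and the Gauss-Bonnet theorem is deduced from it.
\end{abstract}

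\maketitle

\tableofcontents

\section{Introduction}

Let $\FF$ be a Lie foliation of dimension $p$ and codimension $q$ on a closed manifold $M$, with simply connected structural group $G$. Right translation by $g\in G$ in the transverse direction determines a leafwise homotopy class $\Phi_g$ of foliated diffeomorphisms of $M$. A \emph{local representation} of $\Phi$ on an open set $O\subset G$ will mean a $\cinf$ map $\phi:M\times O\to M$ with $\phi_g=\phi(\cdot,g)\in\Phi_g$ for every $g\in O$. These notions are recalled in Section~\ref{s:Lie}.

Choose a left invariant metric on $G$, with volume form $\Lambda$, and a bundle-like metric on $M$ inducing it transversely. Write $\omega_\Lambda$ for the corresponding transverse volume form on $M$. Let $(\Omega(\FF),d_\FF)$ be the leafwise de~Rham complex and $\bfOmega(\FF)$ its $L^2$ completion over $M$. Let $\bfPi$ be the orthogonal projection onto the kernel $\bfHH(\FF)$ of the closure of the leafwise Laplacian. Given a local representation $\phi$ and $f\in\cinfc(O)$, put
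\[
A_f=\int_O\phi_g^*\,f(g)\,\Lambda(g)\;,\qquad P_f=A_f\,\bfPi\;.
\]
The restriction of an operator $T$ to degree $i$ is denoted by $T^{(i)}$, and $\Tr^sT=\sum_i(-1)^i\Tr T^{(i)}$.

Our purpose is to give simpler proofs of the three main results of \'Alvarez L\'opez and Kordyukov \cite[Proposition~1.1, Theorems~1.2 and~1.3]{AK08}. The first one provides the object of study.

\begin{prop}\label{p:trace class}
The operator $P_f$ is of trace class. For each $i$, the map $f\mapsto\Tr P_f^{(i)}$ is a distribution on $O$, which does not depend on $\phi$.
\end{prop}

Hence there is a distribution $\Ldis(\FF)$ on $G$, the \emph{Lefschetz distribution}, given locally by $\langle\Ldis(\FF),f\rangle=\Tr^sP_f$. By the smooth Hodge theorem of \cite{AK01}, it can be interpreted as the supertrace of the action of $G$ on the reduced leafwise cohomology. That theorem is not needed in our proofs.

The second result computes $\Ldis(\FF)$ near the identity element $e$. Let $R_\FF$ be the curvature of the leaves. The Pfaffian is taken to be zero when $p$ is odd.

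\begin{thm}[Distributional Gauss-Bonnet theorem]\label{t:GB}
Let $\FF$ be oriented. Then, near $e$,
\[
\Ldis(\FF)=\Big(\int_M\omega_\Lambda\wedge\Pf(R_\FF/2\pi)\Big)\,\delta_e\;.
\]
The same holds without orientability if the integrand is read as a density.
\end{thm}

For the third result, let $\pr_1$ and $\pr_2$ be the projections of $M\times O$, and let
\[
\Fix(\phi)=\{(x,g)\in M\times O\mid\phi_g(x)=x\}\;;
\]
this set is called $\Fix(\phi')$ in \cite{AK08}. Its \emph{leafwise simple} points are those where
\[
\epsilon(x,g)=\sign\det(\id-\phi_{g*}:T_x\FF\to T_x\FF)
\]
is not zero. They form a $q$-manifold $\Fix_0(\phi)$, which $\pr_1$ immerses transversely to $\FF$ (Lemma~\ref{l:density}). So $\Fix_0(\phi)$ carries the measure $\Lambda'=|\pr_1^*\omega_\Lambda|$. We call $\phi$ \emph{regular} if the map $(x,g)\mapsto(x,\phi_g(x))$ is transverse to the diagonal of $M\times M$.

\begin{thm}[Distributional Lefschetz trace formula]\label{t:Lefschetz}
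If all points of $\Fix(\phi)$ are leafwise simple, or more generally if $\phi$ is regular, then
\[
\Ldis(\FF)=\pr_{2*}(\epsilon\cdot\Lambda')
\]
on $O$.
\end{thm}

In \cite{AK08}, $\epsilon$ is written with $\phi_{g*}-\id$, which changes it by $(-1)^p$. The sign above is the one used in \cite{AKtr,Den}, and Section~\ref{s:example} shows that it is the correct one when $p$ is odd.

Only the leafwise simple case is proved in \cite{AK08}, where the authors express the hope for a version whose hypothesis can always be met. Regularity is such a hypothesis (Proposition~\ref{p:generic}). This gives the following consequence, which contains the vanishing result \cite[Corollary~1.4]{AK08}.

\begin{cor}\label{c:measure}
$\Ldis(\FF)$ is locally a finite signed measure. If $q>0$, it is concentrated on a $\Lambda$-null set, and so it is $\cinf$ only if it is zero.
\end{cor}

The idea of the proof is the following. The operator $A_f$ smooths only in the transverse directions. We also average over a finite-dimensional family of diffeomorphisms $\psi_v$ that move points along the leaves:
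\[
T=\iint(\psi_v\circ\phi_g)^*\,f(g)\,\rho(v)\,\Lambda(g)\,dv\;,\qquad\int\rho(v)\,dv=1\;.
\]
Then $T$ has a smooth kernel, and $\Tr^sT$ is visibly an integral over fixed points. On the other hand, $T$ commutes with $d_\FF$ and $\bfPi T\bfPi=\bfPi P_f$, so a Hopf trace formula gives $\Tr^sT=\Tr^sP_f$. Letting $\rho$ concentrate at $0$ proves Theorem~\ref{t:Lefschetz}. Theorem~\ref{t:GB} is the case where $\phi_e$ is a small displacement along a generic leafwise vector field.

The proof in \cite{AK08} extends the codimension one case \cite{AK02}. It uses Sobolev estimates for functions of the leafwise Dirac operator, finite propagation speed, the long time behavior of the leafwise heat flow \cite{AK01}, and an auxiliary foliation of $M\times G$. With these tools, $\Ldis(\FF)$ is identified with $L^2$ invariants of the leaves, which are then evaluated by the theorems of Connes \cite{Co79} and Heitsch and Lazarov \cite{HL}. The recent memoir \cite{AKL}, on flows with preserved leaves, also follows the heat equation method. M\"umken \cite{Mu03,Mu06} obtains related formulas through a K\"unneth formula and Poincar\'e duality for leafwise cohomology, which rest on \cite{AK01}; see \cite[Section~2]{Den}.

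None of this is used here. We need essential self-adjointness of the leafwise Laplacian, the spectral theorem, interior elliptic estimates on a plaque, and standard facts on trace class operators and transversality. For Theorem~\ref{t:GB}, we also need the classical description of the Euler class of a vector bundle. The $L^2$ invariants of the leaves are bypassed. Theorem~\ref{t:GB} and \cite{Co79} give back the identity $\Ldis(\FF)=\chi_\Lambda(\FF)\,\delta_e$ near $e$, but we do not reprove the intermediate identification with the Heitsch-Lazarov number for arbitrary fixed point sets.

The ingredients of the argument have classical sources. Replacing a geometric endomorphism by smoothing cochain maps is the strategy of Atiyah and Bott \cite{AB}, and regularizing by an average of diffeomorphisms goes back to de~Rham \cite{dR}. Lemma~\ref{l:kernel} is an elementary case of the fixed point calculus of Guillemin \cite{Gu}. Section~\ref{s:Hopf} uses the weak Hodge decomposition of a Hilbert complex \cite{BL}, and a polar decomposition argument familiar from $L^2$ index theory \cite{At76}. Distributional traces of this kind, and the principle that transverse averaging completes a partial ellipticity, come from \cite{At74,Si}. Generic leafwise perturbations, and integration over their simple fixed points, are used in \cite{AKtr} to define a topological Lefschetz number of leaf preserving maps. Our contribution is to combine these ideas so that $\Ldis(\FF)$ is computed directly on $M$.

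\section{Lie foliations and the structural transverse action}\label{s:Lie}

The transverse Lie structure is given by finitely many submersions $D_i:U_i\to G$ defining $\FF$, where the open sets $U_i$ cover $M$ and each map $x\mapsto D_j(x)D_i(x)^{-1}$ is locally constant on $U_i\cap U_j$. The values of these maps generate a countable subgroup $\Gamma\subset G$. The map
\[
\overline D:M\to\Gamma\backslash G\;,\qquad\overline D(x)=\Gamma D_i(x)\quad(x\in U_i)\;,
\]
is well defined and constant on the leaves. The form $\omega_\Lambda$ equals $D_i^*\Lambda$ on $U_i$, and so it is closed.

A diffeomorphism of $M$ is \emph{foliated} if it takes leaves to leaves. A \emph{leafwise homotopy} is a $\cinf$ homotopy along which each point stays in one leaf.

We recall the definition of $\Phi$. Take a smooth path $c$ from $e$ to $g$ in $G$. Move each $x\in M$ along the path $x(t)$, orthogonal to the leaves, for which $D_i(x(t))\,c(t)^{-1}$ is locally constant in $t$. This is the flow of a time dependent vector field that is projectable by every $D_i$, so it ends in a foliated diffeomorphism. The leafwise homotopy class of this diffeomorphism is $\Phi_g$. It does not depend on $c$, since $G$ is simply connected and a homotopy of paths produces a leafwise homotopy. Paths depending smoothly on $g$ give local representations around any point of $G$. Around $e$, we fix one of them, $\phi^0$, with $\phi^0_e=\id_M$.

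\begin{lem}\label{l:local form}
For any local representation $\phi$, we have
\[
D_j(\phi_g(x))=\gamma\,D_i(x)\,g\;,
\]
where $\gamma\in\Gamma$ is a locally constant function on $\{(x,g)\mid x\in U_i,\ \phi_g(x)\in U_j\}$.
\end{lem}

\begin{proof}
The identity $\overline D(\phi_g(x))=\overline D(x)\,g$ holds for the diffeomorphism defined by a path, and therefore for every member of $\Phi_g$. Thus the continuous map $D_j(\phi_g(x))\,g^{-1}D_i(x)^{-1}$ takes values in the countable set $\Gamma$.
\end{proof}

Let $\exp:T\FF\to M$ be the exponential map of the leaves. For a vector field $X$ tangent to $\FF$, put $\psi_X=\exp\circ X$. If $X$ is $C^1$-small, then $\psi_X$ is a foliated diffeomorphism, joined to $\id_M$ by the leafwise homotopy $\psi_{tX}$. So $\psi_X\circ\phi$ is a local representation whenever $\phi$ is one.

Fix vector fields $X_1,\dots,X_N$ tangent to $\FF$ and spanning $T\FF$ at every point. Write $\psi_v=\psi_{v_1X_1+\dots+v_NX_N}$ for $v\in\R^N$. Since $M$ is compact, there is a ball $V$ around $0$ such that $\psi_v$ is a diffeomorphism for all $v\in V$, and $v\mapsto\psi_v(x)$ is a submersion of $V$ to the leaf through $x$ for all $x$. For a local representation $\phi$, define
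\[
\hat\phi:M\times O\times V\to M\;,\qquad\hat\phi(x,g,v)=\psi_v(\phi_g(x))\;.
\]

\begin{lem}\label{l:submersion}
For each $x\in M$, the map $(g,v)\mapsto\hat\phi(x,g,v)$ is a submersion.
\end{lem}

\begin{proof}
The derivatives in $v$ span $T\FF$. The derivatives in $g$ span $TM/T\FF$ by Lemma~\ref{l:local form}, applied to $\psi_v\circ\phi$.
\end{proof}

\section{A Hopf trace formula}\label{s:Hopf}

Because the metric is bundle-like, the coderivative $\delta_\FF$ of the leaves is the formal adjoint of $d_\FF$ on $M$. Every power of a symmetric first order differential operator on a closed manifold is essentially self-adjoint \cite{Ch}. So the closure $\bfDelta_\FF$ of $\Delta_\FF=(d_\FF+\delta_\FF)^2$ is self-adjoint. Let $\bfd$ be the closure of $d_\FF$, and let $\bfB$ and $\bfB'$ be the $L^2$ closures of $d_\FF\Omega(\FF)$ and $\delta_\FF\Omega(\FF)$. These two subspaces are orthogonal.

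If $\alpha\in\bfHH(\FF)=\ker\bfDelta_\FF$, there are $\alpha_l\in\Omega(\FF)$ with
\begin{equation}\label{e:approx}
\alpha_l\to\alpha\;,\qquad\Delta_\FF\alpha_l\to0
\end{equation}
in $L^2$. Then $\|d_\FF\alpha_l\|^2+\|\delta_\FF\alpha_l\|^2=\langle\Delta_\FF\alpha_l,\alpha_l\rangle\to0$. Hence $\bfd\alpha=0$, and $\alpha$ is orthogonal to $\bfB$ and $\bfB'$. Conversely, a form orthogonal to $\bfB$ and $\bfB'$ is orthogonal to $\Delta_\FF\Omega(\FF)$, so it lies in $\bfHH(\FF)$ by self-adjointness. Since $\ker\bfd$ contains $\bfB$ and is orthogonal to $\bfB'$, we obtain
\begin{equation}\label{e:Hodge}
\bfOmega(\FF)=\bfHH(\FF)\oplus\bfB\oplus\bfB'\;,\quad\ker\bfd=\bfHH(\FF)\oplus\bfB\;,\quad\overline{\im\bfd}=\bfB\;.
\end{equation}

By a \emph{cochain map} we mean a bounded operator $T$ of degree zero in $\bfOmega(\FF)$ that preserves $\Omega(\FF)$ and commutes there with $d_\FF$. Taking closures, such a $T$ preserves the domain of $\bfd$, and $\bfd T=T\bfd$ on that domain.

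\begin{prop}\label{p:Hopf}
If $T$ is a cochain map of trace class, then $\Tr^sT=\Tr^s(\bfPi T\bfPi)$.
\end{prop}

\begin{proof}
Let $\bfd=S|\bfd|$ be the polar decomposition. By~\eqref{e:Hodge}, $S$ is a partial isometry from $\bfB'$ onto $\bfB$; it has degree one. Let $E_k$ be the spectral projection of $|\bfd|$ for the interval $[1/k,k]$, and let $F_k=SE_kS^*$. Then $d_k=\bfd E_k$ restricts to a bounded isomorphism $\im E_k\to\im F_k$ of degree one, and $F_k\bfd=d_kE_k$ on the domain of $\bfd$. So, on $\im E_k$,
\[
F_kT\,d_k=F_k\,\bfd\,T=d_k\,E_kT\;.
\]
Thus the compressions of $T$ to $\im E_k$ and $\im F_k$ are conjugate by an isomorphism of degree one, and therefore $\Tr^s((E_k+F_k)T)=0$. As $k\to\infty$, the projections $E_k+F_k$ converge strongly to $\id-\bfPi$. Since $T$ is of trace class, it follows that $\Tr^s((\id-\bfPi)T)=0$.
\end{proof}

\section{Smoothing operators defined by averaging}\label{s:averaging}

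Let $W$ be a manifold with a positive smooth density $dw$, and let $a:M\times W\to M$ be a $\cinf$ map such that each $a_w=a(\cdot,w)$ is a foliated diffeomorphism. The cases of interest are $a=\phi$ with $dw=\Lambda$, and $a=\hat\phi$ with $dw=\Lambda\,dv$. The operators $a_w^*$ are locally uniformly bounded in $\bfOmega(\FF)$, and depend strongly continuously on $w$. So each $m\in\cinfc(W)$ defines a cochain map
\[
T_{a,m}=\int_Wa_w^*\,m(w)\,dw\;.
\]

Define $\Fix(a)$ and regularity of $a$ as for $\phi$. Thus $a$ is regular when
\begin{equation}\label{e:regular}
\pr_{1*}-a_*:T_{(x,w)}(M\times W)\to T_xM
\end{equation}
is onto for all $(x,w)\in\Fix(a)$. In this case $\Fix(a)$ is a closed submanifold, with the following natural density $\mu_a$. Near a fixed point, take a chart of $M$, with Lebesgue density $dx$, and complete $s=x-a(x,w)$ to a coordinate system $(s,t)$ of $M\times W$. Then
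\begin{equation}\label{e:mu}
\mu_a=J(0,t)\,dt\;,\qquad\text{where}\quad dx\,dw=J(s,t)\,ds\,dt\;.
\end{equation}
In other words, $\mu_a$ is the quotient of the density $dx\,dw$ by the density $dx$ of $T_xM$, along the surjection~\eqref{e:regular}. A change of chart multiplies both densities by the same factor, so $\mu_a$ is globally defined. Set
\[
\ell_a(m)=\int_{\Fix(a)}m(w)\,\det(\id-a_{w*}|_{T_x\FF})\,\mu_a\;.
\]

Recall that an operator with a smooth kernel on $M\times M$ is of trace class, and its trace is the integral over the diagonal of the pointwise trace of the kernel.

\begin{lem}\label{l:kernel}
Suppose that $a(x,\cdot):W\to M$ is a submersion for every $x$. Then $a$ is regular, $T_{a,m}$ has a smooth kernel, and $\Tr^sT_{a,m}=\ell_a(m)$.
\end{lem}

\begin{proof}
Regularity is clear from~\eqref{e:regular}. Write $(a_w^*\alpha)(x)=b(x,w)\,\alpha(a(x,w))$, where $b(x,w)$ is the map induced on exterior forms by $a_{w*}|_{T_x\FF}$. At a fixed point,
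\[
\Tr^sb(x,w)=\det(\id-a_{w*}|_{T_x\FF})\;.
\]
With a partition of unity on $M\times W$, we split $T_{a,m}$ into finitely many operators
\[
\alpha\mapsto\int_W\kappa(x,w)\,m(w)\,b(x,w)\,\alpha(a(x,w))\,dw\;,
\]
where each cutoff function $\kappa$ has small support. By hypothesis, there are coordinates $(x,x',r)$ around $\supp\kappa$ with $x'=a(x,w)$. If $dx\,dw=J\,dx\,dx'\,dr$, the above operator has the smooth kernel $\int\kappa\,m\,b\,J\,dr$ with respect to $dx'$.

If $\supp\kappa$ misses $\Fix(a)$, this kernel vanishes on the diagonal. Otherwise we can use the same chart for $x$ and $x'$, and the supertrace is
\[
\iint(\kappa\,m\,J\,\Tr^sb)\big|_{x'=x}\,dx\,dr\;.
\]
By~\eqref{e:mu} with $s=x-x'$ and $t=(x,r)$, we have $J|_{x'=x}\,dx\,dr=\mu_a$. Now sum over $\kappa$.
\end{proof}

\begin{lem}\label{l:homotopy}
If two foliated diffeomorphisms $h_0$ and $h_1$ are leafwise homotopic, then $\bfPi h_0^*\bfPi=\bfPi h_1^*\bfPi$.
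\end{lem}

\begin{proof}
If $\alpha\in\Omega(\FF)$ is closed, then $h_1^*\alpha-h_0^*\alpha\in d_\FF\Omega(\FF)$ by the usual homotopy formula on the leaves. So the bounded operator $\bfPi(h_1^*-h_0^*)$ vanishes on smooth closed forms. By~\eqref{e:Hodge}, it is enough to show that these are dense in $\ker\bfd$.

Take $a=\widehat{\phi^0}$, so that $a_{(e,0)}=\id_M$. Take also functions $m_k\ge0$ of integral one whose supports shrink to $(e,0)$. For $\alpha\in\ker\bfd$, the forms $T_{a,m_k}\alpha$ are closed and converge to $\alpha$. They are smooth by Lemmas~\ref{l:submersion} and~\ref{l:kernel}.
\end{proof}

\section{Lefschetz distribution}\label{s:distribution}

\begin{lem}\label{l:estimate}
Let $K\subset O$ be compact and let $k\ge0$ be an integer. If $\supp f\subset K$ and $\alpha\in\bfHH(\FF)$, then $A_f\alpha$ is of class $C^k$, and
\[
\|A_f\alpha\|_{C^k}\le C\,\|f\|_{C^k}\,\|\alpha\|_{L^2}
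\]
with $C$ independent of $f$ and $\alpha$.
\end{lem}

\begin{proof}
Consider a box $Y\times Q$, relatively compact in a foliation chart with coordinates $(y,z)$, where $z=D_j$. Let $Y'$ be open and relatively compact in $Y$. By Fubini's theorem, a subsequence in~\eqref{e:approx} converges in the same way on almost every plaque $Y\times\{z\}$. So $\alpha(\cdot,z)$ is weakly harmonic for almost every $z$. By interior elliptic regularity, it is smooth and
\begin{equation}\label{e:interior}
\|\alpha(\cdot,z)\|_{C^k(Y')}\le C_1\,\|\alpha(\cdot,z)\|_{L^2(Y)}\;.
\end{equation}
The constant is independent of $z$ because the metrics of the plaques depend smoothly on $z$.

Using a partition of unity around $M\times K$, write $(A_f\alpha)(x)$ as a finite sum of integrals
\[
\int_O\kappa(x,g)\,f(g)\,(\phi_g^*\alpha)(x)\,\Lambda(g)\;.
\]
We can assume that, on $\supp\kappa$, the point $\phi_g(x)$ lies in a box $Y'\times Q$ as above, and its transverse coordinate is $z=\gamma D_i(x)g$ with $\gamma$ constant (Lemma~\ref{l:local form}). Take $z$ as the variable of integration. The integral becomes
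\[
\int_Q\beta(x,z)\,f(g(x,z))\,\alpha(y(x,z),z)\,\Lambda(z)\;,
\]
where $\beta$ is a smooth matrix function with compact support, and the maps $g(x,z)$ and $y(x,z)$ are smooth around $\supp\beta$. None of them depends on $f$ or $\alpha$.

Derivatives with respect to $x$ now involve only the $y$-derivatives of $\alpha$. By~\eqref{e:interior}, the derivatives of the integrand up to order $k$ are bounded by $C_2\,\|f\|_{C^k}\,\|\alpha(\cdot,z)\|_{L^2(Y)}$. The result follows by dominated convergence and the Cauchy-Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:trace class}]
For $k>\dim M$, the inclusion of the Sobolev space of order $k$ into $\bfOmega(\FF)$ is of trace class. So, by Lemma~\ref{l:estimate}, $P_f$ is of trace class, with trace norm at most $C\,\|f\|_{C^k}$ when $\supp f\subset K$. Hence $f\mapsto\Tr P_f^{(i)}$ is a distribution. Since $P_f=P_f\bfPi$, we have
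\begin{equation}\label{e:compression}
\Tr P_f^{(i)}=\Tr(\bfPi A_f\bfPi)^{(i)}\;,
\end{equation}
and $\bfPi A_f\bfPi$ is independent of $\phi$ by Lemma~\ref{l:homotopy}.
\end{proof}

\section{The distributional Lefschetz trace formula}\label{s:Lefschetz}

The following identity needs no hypothesis on the fixed points of $\phi$.

\begin{prop}\label{p:key}
For $f\in\cinfc(O)$ and $\rho\in\cinfc(V)$ with $\int\rho\,dv=1$, we have
\[
\langle\Ldis(\FF),f\rangle=\ell_{\hat\phi}(f\otimes\rho)\;.
\]
\end{prop}

\begin{proof}
Let $T=T_{\hat\phi,f\otimes\rho}$. Since $\psi_v\circ\phi_g$ is leafwise homotopic to $\phi_g$, Lemma~\ref{l:homotopy} gives $\bfPi T\bfPi=\bfPi A_f\bfPi$. By Lemmas~\ref{l:submersion} and~\ref{l:kernel}, $T$ is of trace class and $\Tr^sT=\ell_{\hat\phi}(f\otimes\rho)$. Finally, by Proposition~\ref{p:Hopf} and~\eqref{e:compression},
\[
\Tr^sT=\Tr^s(\bfPi T\bfPi)=\Tr^s(\bfPi A_f\bfPi)=\Tr^sP_f\;.\qedhere
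\]
\end{proof}

\begin{lem}\label{l:limit}
If $\phi$ is regular, then $\langle\Ldis(\FF),f\rangle=\ell_\phi(f)$.
\end{lem}

\begin{proof}
The set $\Sigma=\Fix(\phi)\cap(M\times\supp f)$ is compact. Since $\phi$ is regular, each point of $\Sigma\times\{0\}$ has a neighborhood in $M\times O\times V$ with coordinates $(s,t,v)$, where $s=x-\hat\phi(x,g,v)$. Write $dx\,\Lambda(g)\,dv=J\,ds\,dt\,dv$. By~\eqref{e:mu},
\[
\mu_{\hat\phi}=J(0,t,v)\,dt\,dv\;,\qquad\mu_\phi=J(0,t,0)\,dt\;.
\]
Take finitely many cutoff functions $\kappa$, compactly supported in such neighborhoods, whose sum is $1$ around $\Sigma\times\{0\}$. By compactness, the sum is $1$ at all points $(x,g,v)\in\Fix(\hat\phi)$ with $g\in\supp f$ and $v$ small. So, when $\rho$ is supported close to $0$,
\[
\ell_{\hat\phi}(f\otimes\rho)=\int I(v)\,\rho(v)\,dv\;,
\]
where
\[
I(v)=\sum_\kappa\int\big(\kappa\,f\,J\,\det(\id-(\psi_v\circ\phi_g)_*|_{T_x\FF})\big)\big|_{s=0}\,dt\;.
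\]
The function $I$ is continuous, and $I(0)=\ell_\phi(f)$. Let $\rho\ge0$ concentrate at $0$ and apply Proposition~\ref{p:key}.
\end{proof}

\begin{lem}\label{l:density}
The map~\eqref{e:regular} for $a=\phi$ is onto at every leafwise simple fixed point. Moreover $\Fix_0(\phi)$ is a $q$-manifold, $\pr_1$ immerses it transversely to $\FF$, and
\[
\det(\id-\phi_{g*}|_{T_x\FF})\,\mu_\phi=\epsilon\cdot\Lambda'\quad\text{on }\Fix_0(\phi)\;.
\]
\end{lem}

\begin{proof}
Near a leafwise simple fixed point, take a foliation chart $x=(y,z)$ with $z=D_i(x)$, and a chart of $G$ in which $\Lambda=\lambda(z)\,dz$. Write $\phi_g(x)=(y',z')$. By Lemma~\ref{l:local form}, $z'=\gamma zg$ with $\gamma$ constant. Hence $(y,z,z')$ are coordinates on $M\times O$, and the left invariance of $\Lambda$ gives
\[
dx\,\Lambda(g)=\lambda(z')\,dy\,dz\,dz'\;.
\]
In these coordinates, $\partial y'/\partial y$ is the matrix of $\phi_{g*}|_{T\FF}$. Put $s=(y-y',z-z')$ and $t=z$. The Jacobian of $(s,t)$ with respect to $(y,z,z')$ is $\pm\det(\id-\partial y'/\partial y)$, which is not zero. So $(s,t)$ is a coordinate system, and the transverse coordinate $z$ parametrizes $\Fix(\phi)=\{s=0\}$. This proves the first assertions. Furthermore, by~\eqref{e:mu},
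\[
\mu_\phi=\frac{\lambda(z)\,dz}{|\det(\id-\partial y'/\partial y)|}\;,
\]
and $\lambda(z)\,dz=\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:Lefschetz}]
By Lemma~\ref{l:density}, $\phi$ is regular if all of its fixed points are leafwise simple. For any regular $\phi$, the integrand of $\ell_\phi(f)$ vanishes outside $\Fix_0(\phi)$. So Lemmas~\ref{l:limit} and~\ref{l:density} give
\[
\langle\Ldis(\FF),f\rangle=\int_{\Fix_0(\phi)}f(g)\,\epsilon(x,g)\,\Lambda'\;.
\]
This integral converges absolutely, being that of a smooth density with compact support on $\Fix(\phi)$.
\end{proof}

\begin{prop}\label{p:generic}
For any local representation $\phi$, the local representation $\psi_v\circ\phi$ is regular for almost every $v\in V$.
\end{prop}

\begin{proof}
By Lemma~\ref{l:submersion}, the map $(x,g,v)\mapsto(x,\hat\phi(x,g,v))$ is transverse to the diagonal. Apply the parametric transversality theorem.
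\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:measure}]
By Proposition~\ref{p:generic} and Theorem~\ref{t:Lefschetz}, $\Ldis(\FF)$ is locally a finite signed measure concentrated on $\pr_2(\Fix(\phi))$ for some $\phi$. By Lemma~\ref{l:local form}, this set is contained in the union of the conjugacy classes of the countably many elements of $\Gamma$. Let $q>0$. The analytic function $g\mapsto\det(\id-\Ad_g)$ vanishes on all one-parameter subgroups, and hence on $G$. So every conjugacy class has dimension less than $q$, and is $\Lambda$-null.
\end{proof}

\section{The distributional Gauss-Bonnet theorem}\label{s:GB}

We use the following classical fact. Let $E$ be an oriented Euclidean vector bundle of rank $p$ over a closed oriented manifold $M$, with a metric connection $\nabla$ of curvature $R$. Let $X$ be a section transverse to the zero section. Orient its zero set $Z$ by means of the isomorphism $TM|_Z\cong TZ\oplus E|_Z$ given by $\nabla X$. Then
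\begin{equation}\label{e:Euler}
\int_Z\eta=\int_M\eta\wedge\Pf(R/2\pi)
\end{equation}
for every closed form $\eta$ of degree $\dim M-p$. Indeed, $Z$ is Poincar\'e dual to the Euler class of $E$ \cite[Proposition~12.8]{BT}. In real cohomology, this class is represented by the Pfaffian if $p$ is even, and vanishes if $p$ is odd \cite[Appendix~C and Section~9]{MS}.

Take $E=T\FF$, with the orthogonal projection $\nabla$ of the Levi-Civita connection of $M$. On the leaves, $\nabla$ restricts to their own Levi-Civita connection. Choose a section $X$ of $T\FF$ transverse to the zero section, with zero set $Z$, and multiply it by a small positive constant. Consider the local representation
\[
\phi=\psi_{-X}\circ\phi^0
\]
on a connected neighborhood $O$ of $e$.

\begin{lem}\label{l:zeros}
If $X$ and $O$ are small enough, then $\Fix(\phi)=Z\times\{e\}$ and $\phi$ is regular. Moreover $\epsilon(x,e)=\sign\det(\nabla X|_{T_x\FF})$ for $x\in Z$.
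\end{lem}

\begin{proof}
By compactness of $M$, we can assume that, for each $x$, the points $\psi_{-tX}(\phi^0_g(x))$ with $t\in[0,1]$ and $g\in O$ lie in a single $U_i$. Then Lemma~\ref{l:local form} and $\phi^0_e=\id_M$ give
\[
D_i(\phi_g(x))=D_i(\phi^0_g(x))=D_i(x)\,g\;.
\]
So $\phi_g(x)=x$ implies $g=e$. Again by compactness, $\exp$ is injective on the balls of some fixed radius in the fibers of $T\FF$. Thus, for small $X$, the fixed points of $\phi_e=\psi_{-X}$ are the zeros of $X$.

At a zero $x$ we have $\id-\phi_{e*}=\nabla X$ on $T_xM$, which gives the formula for $\epsilon$. The image of this map is $T_x\FF$ by the choice of $X$, and the derivatives of $\phi$ in $g$ span $T_xM/T_x\FF$. So~\eqref{e:regular} is onto.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:GB}]
Let $Z_0\subset Z$ be the set where $\nabla X|_{T_x\FF}$ is invertible. By Lemma~\ref{l:zeros} and Theorem~\ref{t:Lefschetz},
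\[
\Ldis(\FF)=\Big(\int_{Z_0}\epsilon\,|\omega_\Lambda|\Big)\,\delta_e\quad\text{on }O\;.
\]
Suppose that $\FF$ is oriented, and orient $M$ by the product of $\omega_\Lambda$ and the volume form of the leaves. Recall that $T_xZ=\ker\nabla X$. At a point of $Z\setminus Z_0$, the space $T_xZ$ contains a nonzero vector of $T_x\FF$, so $\omega_\Lambda$ vanishes on $T_xZ$. At a point of $Z_0$, we have $T_xM=T_xZ\oplus T_x\FF$, and a basis $\xi$ of $T_xZ$ is positive just when $\omega_\Lambda(\xi)\det(\nabla X|_{T_x\FF})>0$. Therefore, by~\eqref{e:Euler} with $\eta=\omega_\Lambda$,
\[
\int_{Z_0}\epsilon\,|\omega_\Lambda|=\int_Z\omega_\Lambda=\int_M\omega_\Lambda\wedge\Pf(R/2\pi)\;.
\]
The last integrand depends only on the restriction of $R$ to the leaves, which is $R_\FF$.

If $\FF$ is not orientable, apply this computation to the lift of $X$ to the double cover that orients $T\FF$. Both the first and the last integral are doubled, so they are again equal.
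\end{proof}

\section{An example}\label{s:example}

We check the sign in Theorem~\ref{t:Lefschetz}. Let $A\in\operatorname{SL}(3,\Z)$ be the companion matrix of $t^3-t-1$, so that $\det(\id-A)=-1$. Let $M$ be the quotient of $\mathbb{T}^3\times\R$ by $(x,t+1)\sim(Ax,t)$. The fibers of $M\to\R/\Z$ form an oriented Lie $\R$-foliation. We take $\Lambda=dt$ and $\phi_g[x,t]=[x,t+g]$.

Here $\bfHH(\FF)$ is identified with the space of locally $L^2$ maps $u:\R\to H^*(\mathbb{T}^3)$ with $u(t+1)=A^*u(t)$, on which $\bfPi A_f\bfPi$ acts by $u\mapsto\int f(g)\,u(\cdot+g)\,dg$. Integrating the kernel of this operator over the diagonal gives
\[
\Ldis(\FF)=\sum_{k\in\Z}\det(\id-A^k)\,\delta_k\;.
\]
In particular, $\Ldis(\FF)=-\delta_1$ near $1$. On the other hand, $A$ has exactly one fixed point in $\mathbb{T}^3$. So, near $g=1$, the set $\Fix(\phi)$ is one circle of $\Lambda'$-measure one. Its sign must therefore be $\sign\det(\id-A)=-1$, whereas $\sign\det(A-\id)=1$.

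\end{document}
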